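\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Sg}{\operatorname{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\epf}{\hfill{$\square$}\medskip}

\begin{document}

\title[Product formulas for dimers on a cylinder]{A characterization of the product formulas for dimers on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ciucu expressed the number of perfect matchings of certain layered bipartite graphs on a cylinder as a determinant. When the layers repeat periodically, this gives a product formula in which the number of factors does not depend on the girth. We determine all such formulas for arbitrary weighted graphs on a cylinder, bipartite or not, with monomers allowed on one boundary circle. The matching counts of the cyclic covers of graphs of width at most $l$ are precisely the sequences $c^m\prod_{i=1}^l(1+\la_i^m)$ in which $c>0$, each $\la_i$ is in the open unit disk or equals $1$, and $\prod_i\big(t+(1-\la_i)^2/(1+\la_i)^2\big)$ has non-negative coefficients. After rescaling, each of them comes from exactly one square lattice strip with $l$ weighted diagonals.

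The same characterization holds for perfect matchings, up to a constant factor $2$ and one unit of width. The proof rests on an expansion of the Kasteleyn determinant whose coefficients are positive combinations of squares.
\end{abstract}

\maketitle

\section{Introduction}

The formula of Kasteleyn \cite{K1} and of Temperley and Fisher \cite{TF} for the number of perfect matchings of a rectangular grid has a quadratic number of factors. In 2021 Ciucu \cite{C} obtained formulas with linearly many factors for square and hexagonal grids on a cylinder. He deduced them from a theorem on \emph{fabric graphs}, which consist of $k$ bipartite layers, called strands, with the $i$th joined to the next by $l_i$ edges of weight $x_i$. If $A_1,\dotsc,A_k$ are the bi-adjacency matrices of the strands, the weighted number of perfect matchings is \cite[Theorem 2.1(b)]{C}
\begin{equation}
\M(G)=x_1^{l_1-l_k}\cdots x_{k-1}^{l_{k-1}-l_k}\det(x_1\cdots x_kI+A_1\cdots A_k).
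\label{eaa}
\end{equation}
So for the graph $G_m$ in which the sequence of strands is repeated $m$ times,
\begin{equation}
\M(G_m)=c^m\det(I+T^m)=c^m\prod_i(1+\la_i^m),
\label{eab}
\end{equation}
where $c>0$ and the $\la_i$ are the eigenvalues of $T=A_1\cdots A_k/(x_1\cdots x_k)$.

For bipartite graphs with positive weights it is understood which formulas \eqref{eab} occur. The $\la_i$ are real and non-negative, and concentric even cycles produce all such values. Real-rootedness was proved for quadriculated annuli by Saldanha and Tomei \cite{ST}, and in a coefficientwise form for all bipartite graphs on a cylinder by Pylyavskyy \cite{Py}. On the torus, the spectral curves of bipartite graphs were characterized by Kenyon, Okounkov and Sheffield \cite{KOS,KO}.

For graphs that are not bipartite, the existence of a product formula is a standard consequence of Kasteleyn's theorem and Fourier analysis. The difficulty is to say which formulas occur, because the $\la_i$ may now be negative or non-real. Bo\v skovi\'c \cite{Bo} reviews the corresponding question on the torus and describes it as widely open. We know of no earlier answer for the cylinder.

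In this paper we give an exact answer, at every width, for the class of all graphs on a cylinder in which some vertices on one boundary circle may be left unmatched. We show that \eqref{eab} holds with a matrix $T$ whose order is the width of the graph, that its eigenvalues satisfy an explicit list of inequalities, and that there is no other restriction. If every vertex must be matched, the answer is exact when some $\la_i$ equals $1$. In the remaining case we obtain it up to a constant factor $2$, and also up to passing to a cover, but not exactly.

Section 2 states the general result, Theorem \ref{tba}. Section 3 contains the main tool, a positive expansion of the Kasteleyn determinant (Theorem \ref{tca}). In Section 4 we evaluate this expansion on a family of strips and finish the proof. Section 5 finds the least width needed for given $\la_i$, and the region they fill at each width. Graphs in which every vertex must be matched are treated in Section 6. In Section 7 we record the form that \eqref{eaa} itself takes for arbitrary planar layers. We end with some remarks in Section 8.

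\section{The general result}

We view the cylinder as an annulus in the plane, bounded by an inner and an outer \emph{rim}. A \emph{cylinder graph} is a finite graph $G$ with positive edge weights, drawn in the annulus without crossings. Loops and multiple edges are allowed. The drawing avoids the rims, except that some vertices may lie on the outer rim; these are called \emph{free}. We call $G$ \emph{closed} if it has no free vertices.

The weight $\wt$ of a set of edges is the product of their weights. Let $\M(G)$ be the total weight of the matchings of $G$ that cover all non-free vertices (a matching contains no loops). For a closed graph these are the perfect matchings. Let $G_m$ be the preimage of $G$ under the $m$-fold covering of the annulus, with the lifted weights and free vertices.

The \emph{width} of $G$ is the least number of points in which an arc from one rim to the other meets $G$; the arc may pass through vertices. A cycle is \emph{essential} if it surrounds the inner rim, and \emph{contractible} otherwise. A graph of width $l$ has at most $l$ vertex-disjoint essential cycles. The fabric graph in \eqref{eaa} is closed and bipartite, and has width at most $l_k$.

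For $b_1,\dotsc,b_l\geq0$, define the \emph{braced strip} $D=D(b_1,\dotsc,b_l)$ as follows. Identify the annulus with $(\mathbb R/\mathbb Z)\times[-1,2l]$, with the outer rim on top. The vertices are
\[
p_j=(0,2j)\quad(0\leq j\leq l),\qquad q_j=(\tfrac12,2j-1)\quad(1\leq j\leq l),
\]
so that $p_l$ is free. Join $q_j$ to each of $p_{j-1}$ and $p_j$ by two edges of weight $1$, one going left and one going right. If $b_j>0$, join $p_{j-1}$ to $p_j$ by a vertical edge of weight $b_j$, called a \emph{brace}. Thus $D_m$ is a band of the square lattice turned by $45^\circ$, with diagonals in some rows of faces. The vertical line through the $q_j$ shows that $D$ has width at most $l$.

Write $\DD=\{\la\in\mathbb C:|\la|<1\}$.

\begin{theo}
\label{tba}
Let $l\geq0$, and let $a_1,a_2,\dotsc$ be real numbers with $a_1>0$. The following are equivalent.

$(1)$ There is a cylinder graph $G$ of width at most $l$ with $\M(G_m)=a_m$ for all $m\geq1$.

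$(2)$ There are $c>0$ and a real $l\times l$ matrix $T$ such that
\begin{equation}
a_m=c^m\det(I+T^m)=c^m\prod_{i=1}^l(1+\la_i^m),\qquad m\geq1,
\label{eba}
\end{equation}
where the eigenvalues $\la_i$ of $T$ lie in $\DD\cup\{1\}$, and the polynomial
\begin{equation}
R(t)=\prod_{i=1}^l(t+\ka_i^2),\qquad \ka_i=\frac{1-\la_i}{1+\la_i},
\label{ebb}
\end{equation}
has non-negative coefficients.

$(3)$ There are $c'>0$ and a braced strip $D=D(b_1,\dotsc,b_l)$ with $a_m=(c')^m\M(D_m)$ for all $m\geq1$.

The number $c$, the multiset of the $\la_i$ and the numbers $b_j$ are determined by $l$ and the sequence, and
\begin{equation}
R(t)=t^l+2\sum_{j=1}^lb_jt^{j-1}.
\label{ebc}
\end{equation}
\end{theo}

We call the multiset of non-zero $\la_i$ the \emph{spectrum} of $G$. The term is used only when $\M(G)>0$.

\medskip
\noindent{\it Remark $1$.} In \eqref{eab} an eigenvalue larger than $1$ can be replaced by its reciprocal, at the cost of changing $c$. For a closed bipartite graph the $\ka_i$ are then real, and the condition on $R$ is automatic. Theorem \ref{tba} says that this condition is exactly what remains of real-rootedness in general.

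\medskip
We need two preliminary lemmas. The first shows that the spectrum is well defined.

\begin{lem}
\label{tbb}
If $c>0$ and $\la_1,\dotsc,\la_l\in\DD\cup\{1\}$, then the sequence $c^m\prod_i(1+\la_i^m)$, $m\geq1$, determines $c$ and the multiset of non-zero $\la_i$.
\end{lem}

\begin{proof}
The sequence is the sum of the $m$th powers of the numbers $c\prod_{i\in J}\la_i$, $J\subset\{1,\dotsc,l\}$. Distinct non-zero geometric progressions are linearly independent, so the multiset of the non-zero such numbers is determined. Its element of largest modulus is $c$, with multiplicity $2^e$, where $e$ is the number of $\la_i$ equal to $1$. Suppose all $\la_i$ above a certain modulus have been found, and discard the terms that involve only them. The remaining terms of largest modulus are the $c\la_i$ for the $\la_i$ of next largest modulus, each repeated $2^e$ times. The claim follows by induction.
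\end{proof}

A \emph{cut} is an arc $\gamma$ from rim to rim that avoids the vertices and is transversal to the edges. For a closed graph $H$ and a cut $\gamma$, set
\[
\Sg(H)=\sum_\mu(-1)^{\operatorname{cr}(\mu)}\wt(\mu),
\]
where $\mu$ runs over the perfect matchings of $H$ and $\operatorname{cr}(\mu)$ is the number of crossings of $\mu$ with $\gamma$. For the empty graph, $\M=\Sg=1$.

Two superposed perfect matchings cover the vertices by disjoint doubled edges and even cycles. Each cycle can be split between the two matchings in two ways, and it crosses $\gamma$ an odd number of times precisely when it is essential. Hence
\begin{equation}
\Sg(H)^2=\sum_\Omega 2^{\#\text{contractible cycles}}(-2)^{\#\text{essential cycles}}\wt(\Omega),
\label{ebd}
\end{equation}
where $\Omega$ runs over all such coverings and a doubled edge contributes the square of its weight. In particular, $\Sg(H)^2$ does not depend on $\gamma$.

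The second lemma removes the free vertices. It uses Fisher's triangles \cite{F}; see \cite{GJL,Ph} for related treatments of boundary monomers.

\begin{lem}
\label{tbc}
Let $G$ be a cylinder graph of width at most $l$ with $\M(G)>0$. There is a closed graph $\hat G$ of width at most $l+1$ such that $\Sg(\hat G)=0$ and $\M(\hat G_m)=2\M(G_m)$ for all $m$.
\end{lem}

\begin{proof}
Enlarge the annulus outwards. Place a small triangle outside each free vertex, and join one of its corners to that vertex by an edge, called a \emph{leg}. Use the other two corners to join consecutive triangles by edges, called \emph{links}, so as to form a necklace around $G$. If the total number of vertices is now odd, subdivide one link into two links by a new vertex. If $G$ is closed, take as necklace an essential cycle of two links. All new edges have weight $1$. The result $\hat G$ has an even number of vertices. An arc realizing the width of $G$ can be prolonged across a single link, so $\hat G$ has width at most $l+1$.

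Call the triangles and the other vertices of the necklace \emph{beads}. Let $\mu$ be a matching counted by $\M(G_m)$. An extension of $\mu$ to a perfect matching of $\hat G_m$ must use exactly the legs at the vertices left uncovered by $\mu$. A set of links can then be completed to a perfect matching if and only if, in each bead, an odd number of vertices are covered by the chosen links and legs. The completion is unique.

Thus the presence or absence of one link determines that of the next. These conditions are consistent around the necklace if and only if the number of beads and the number of used legs have the same parity. The first has the parity of the number of vertices of the necklace, and the second that of the number of vertices of $G_m$. The parities agree, because $\hat G_m$ has an even number of vertices.

So $\mu$ has exactly two extensions, and they use complementary sets of links. For a cut that meets the new edges in a single point of a link, the two extensions have opposite signs, whence $\Sg(\hat G)=0$.
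\end{proof}

\section{An expansion over essential cycles}

In this section $G$ is a closed graph with an even number of vertices. For an indeterminate $z$, put
\[
X=2+z+z^{-1},\qquad Y=2-z-z^{-1}.
\]
For a cycle $C$, let $\iota(C)$ be the number of vertices of $G$ strictly inside it. Define
\begin{equation}
P_G(z)=\sum_F\wt(F)\,\Sg(G\setminus F)^2\,X^{\operatorname{odd}(F)}\,Y^{\operatorname{even}(F)}.
\label{eca}
\end{equation}
Here $F$ runs over all sets of vertex-disjoint essential cycles of any lengths, including the empty set. The graph $G\setminus F$ is obtained by deleting their vertices, and $\operatorname{odd}(F)$ and $\operatorname{even}(F)$ count the cycles $C\in F$ with $\iota(C)$ odd and even, respectively.

This section is devoted to the following result.

\begin{theo}
\label{tca}
For all $m\geq1$,
\begin{equation}
\M(G_m)^2=\prod_{z^m=-1}P_G(z),\qquad \Sg(G_m)^2=\prod_{z^m=1}P_G(z).
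\label{ecb}
\end{equation}
\end{theo}

We use Kasteleyn's theorem \cite{K2} in the following form. A connected plane graph can be oriented so that the boundary walk of each bounded face has an odd number of clockwise edges. For any such orientation:

\smallskip
(K1) all perfect matchings have the same sign in the Pfaffian of the skew-symmetric weighted adjacency matrix;

(K2) the number of clockwise edges of any cycle $C$ has parity opposite to $\iota(C)$.

\smallskip
We may assume that $G$ is non-empty. After adding edges of weight zero, which changes nothing in \eqref{eca} or \eqref{ecb}, we may assume that $G$ is connected and has an essential cycle. Fix a Kasteleyn orientation and a cut $\gamma$. Define a matrix $K(\zeta)$, indexed by the vertices, as follows. If an edge of weight $w$ is oriented from $u$ to $v$ and has net number $\omega$ of counterclockwise crossings of $\gamma$, it adds $w\zeta^\omega$ to the $(u,v)$-entry and $-w\zeta^{-\omega}$ to the $(v,u)$-entry.

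The first lemma is the usual Fourier decomposition (compare \cite{KOS}).

\begin{lem}
\label{tcb}
Equations \eqref{ecb} hold with $\det K(-z)$ in place of $P_G(z)$.
\end{lem}

\begin{proof}
Lift the orientation to $G_m$, which is connected. The face containing the inner rim has $m$ times as many clockwise edges as in $G$. Every other bounded face is a copy of a bounded face of $G$. Reversing the edges that cross one fixed lift of $\gamma$ an odd number of times changes the parity at the inner face, and at no other bounded face.

For $\varepsilon=\pm1$, let $K_m^\varepsilon$ be the skew-symmetric adjacency matrix of the lifted orientation, with each weight multiplied by $\varepsilon$ for every crossing of the fixed lift. By the above and (K1), $\det K_m^\varepsilon$ equals $\M(G_m)^2$ for $\varepsilon=(-1)^{m-1}$, and $\Sg(G_m)^2$ for the other sign.

The matrix $K_m^\varepsilon$ describes the periodic adjacency operator of the universal cover, acting on functions that are multiplied by $\varepsilon$ after $m$ periods. Split this space into the spaces of functions that are multiplied by $\zeta$ after one period, where $\zeta^m=\varepsilon$. This gives $\det K_m^\varepsilon=\prod_{\zeta^m=\varepsilon}\det K(\zeta)$. Now put $\zeta=-z$.
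\end{proof}

\begin{lem}
\label{tcc}
We have $\det K(-z)=P_G(z)$.
\end{lem}

\begin{proof}
Expand the determinant over permutations, and each entry over edges. We get a sum over the coverings of the vertices by disjoint doubled edges and cycles, where loops and pairs of parallel edges count as cycles. A doubled edge contributes the square of its weight.

Let $C$ be a cycle of length $n$ with $g$ clockwise edges, and let $\omega$ be $1$ if $C$ is essential and $0$ otherwise. The two directions of $C$ together contribute $\wt(C)$ times
\[
(-1)^{n-1}\big[(-1)^g(-z)^\omega+(-1)^{n-g}(-z)^{-\omega}\big].
\]
By (K2), this factor equals $(-1)^{\iota(C)}$ times the entry in the table:
\[
\begin{array}{c|cc}
 & n\text{ even} & n\text{ odd}\\ \hline
C\text{ contractible} & 2 & 0\\
C\text{ essential} & -(z+z^{-1}) & z-z^{-1}
\end{array}
\]
So we may discard the coverings that contain a contractible cycle of odd length. In any other covering, $\iota(C)$ has the parity of the number of essential cycles of odd length that lie inside $C$. In particular, each contractible cycle has the factor $2$.

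The cycles of odd length are nested. Their number is even, say $2r$, because $G$ has an even number of vertices. Listed from the inside, they have $\iota$ alternately even and odd. Their joint factor is therefore
\[
(-1)^r(z-z^{-1})^{2r}=X^rY^r.
\]
This amounts to a factor $X$ for each of them with $\iota$ odd, and a factor $Y$ for each with $\iota$ even.

An essential cycle of even length has the factor $X-2$ if $\iota$ is odd, and $Y-2$ if $\iota$ is even. Multiply out these binomials. In each resulting term, let $F$ consist of the cycles of odd length together with the cycles at which $X$ or $Y$ was chosen. Then $F$ contributes $\wt(F)X^{\operatorname{odd}(F)}Y^{\operatorname{even}(F)}$. For fixed $F$, the rest of the term is an arbitrary covering of $G\setminus F$ by doubled edges and even cycles, with a factor $2$ for each contractible cycle and $-2$ for each essential one. By \eqref{ebd}, these sum to $\Sg(G\setminus F)^2$.
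\end{proof}

\noindent{\it Proof of Theorem $\ref{tca}$.} Combine Lemmas \ref{tcb} and \ref{tcc}. \epf

\noindent{\it Remark $2$.} The expansion into cycles and the cancellation of contractible odd cycles are known; see \cite[Lemma 13]{BdT}, and \cite{Ke} for the weight of essential cycles in the bipartite case. The additional step here is the regrouping in the last paragraph of the proof of Lemma \ref{tcc}, which makes all terms non-negative on the unit circle.

\begin{prop}
\label{tcd}
Let $G$ be a closed graph of width at most $l$ with $\M(G)>0$. Then
\begin{equation}
P_G(z)=c^2\prod_{i=1}^l(1-\la_iz)(1-\la_iz^{-1}),
\label{ecc}
\end{equation}
where $c>0$, the $\la_i\in\DD\cup\{1\}$ form a multiset closed under conjugation, and the polynomial \eqref{ebb} has non-negative coefficients. Moreover,
\begin{equation}
\M(G_m)=c^m\prod_i(1+\la_i^m),\qquad \Sg(G_m)^2=c^{2m}\prod_i(1-\la_i^m)^2.
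\label{ecd}
\end{equation}
\end{prop}

\begin{proof}
Each $F$ in \eqref{eca} has at most $l$ cycles. Multiplying its term by $((X+Y)/4)^{l-|F|}=1$, we get
\begin{equation}
P_G=\sum_{j=0}^l h_jX^jY^{l-j},\qquad h_j\geq0.
\label{ece}
\end{equation}
At $z=-1$ we have $X=0$ and $Y=4$, so $4^lh_0=\M(G)^2>0$. Thus $P_G$ is a real polynomial of degree at most $l$ in $z+z^{-1}$, with no zero in the interval $[-2,2)$.

Each of its zeros can be written uniquely as $\la+\la^{-1}$ with $0\neq\la\in\DD\cup\{1\}$. Take these $\la$, and append zeros until there are $l$ of them. This gives \eqref{ecc}; the constant is positive because $P_G(-1)>0$.

We have $\prod_{z^m=\mp1}(1-\la z)=1\pm\la^m$, and $\prod_i(1+\la_i^m)>0$. So \eqref{ecd} follows from Theorem \ref{tca}.

Finally, with $\ka=(1-\la)/(1+\la)$,
\begin{equation}
(1+\ka)^2(1-\la z)(1-\la z^{-1})=Y+\ka^2X.
\label{ecf}
\end{equation}
Hence $\prod_i(Y+\ka_i^2X)$ is a constant multiple of \eqref{ece} on the line $X+Y=4$. Both are homogeneous of degree $l$, so they are proportional as polynomials in $X$ and $Y$. The coefficient of $t^{l-j}$ in $R(t)$ is therefore $h_j/h_0\geq0$.
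\end{proof}

\section{Braced strips}

For use in Section 6 we allow one more parameter $\rho\in(0,1]$. In $D(b_1,\dotsc,b_n)$, give weight $\rho$ to one of the two edges from $q_j$ to $p_{j-1}$, for each $j$. We close the resulting strip in two ways. In $\Gamma'$, the vertex $p_n$ is joined by a leg to a necklace made of one triangle and one link; for $\rho=1$ this is the graph $\hat D$ of Lemma \ref{tbc}. In $\Gamma''$, it is joined by a leg to one new vertex that carries an essential loop. The new edges have weight $1$.

\begin{lem}
\label{tda}
Let $\eta=(1-\rho)^2+\rho Y$ and $W=(1+\rho)\sum_{j=1}^nb_j\eta^{j-1}X^{n-j}$. Then
\[
P_{\Gamma'}=Y\eta^n+XYW,\qquad P_{\Gamma''}=\eta^n+XYW.
\]
\end{lem}

\begin{proof}
We evaluate \eqref{eca}. The essential cycles in the strip are, for each $j$:
\begin{itemize}
\item the $2$-cycle $p_{j-1}q_j$, with weight $\rho$ and $\iota=2j-2$;
\item the $2$-cycle $q_jp_j$, with weight $1$ and $\iota=2j-1$;
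\item two triangles $p_{j-1}q_jp_j$, with weights $b_j$ and $\rho b_j$, and $\iota=2j-2$.
\end{itemize}
The leg lies on no cycle, and the strip has an odd number of vertices. So $F$ determines whether the perfect matchings of the complement of $F$ use the leg: they do if and only if $F$ has an even number of vertices in the strip.

Suppose the leg is used. The rest of the strip has $n$ vertices $p_j$ and $n$ vertices $q_j$. A triangle or a brace covers more $p$'s than $q$'s, while all other cycles and edges cover equally many. So no triangle is in $F$ and no brace is in the matching. Starting from $p_0$, we see that each $q_j$ is paired with $p_{j-1}$. Such a pair contributes $\rho Y$ if it is a cycle of $F$. Otherwise it contributes $(1-\rho)^2$, because its two edges have opposite signs in $\Sg$. In all, the strip contributes $\eta^n$.

Suppose the leg is not used. There is now one more $p$ than there are $q$'s, so $F$ has exactly one triangle in the strip and the matching has no brace. If the triangle contains $q_j$, it contributes $(1+\rho)b_jY$. For $i<j$ the vertex $q_i$ is paired with $p_{i-1}$, which gives $\eta$. For $i>j$ it is paired with $p_i$, which gives $X+(1-1)^2=X$. In all, the strip contributes $YW$.

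It remains to look outside the strip. In $\Gamma'$, if the leg is used, the two remaining corners are joined by two edges forming an essential cycle with $\iota=2n+2$. They contribute $Y+(1-1)^2=Y$. If the leg is not used, the three corners must form a cycle of $F$, with $\iota=2n+1$, and they contribute $X$. In $\Gamma''$ the corresponding contributions are $1$ and $X$.
\end{proof}

\noindent{\it Proof of Theorem $\ref{tba}$.} Assume (1). Apply Proposition \ref{tcd} to the graph $\hat G$ of Lemma \ref{tbc}, with $l+1$ in place of $l$. Since $\Sg(\hat G)=0$, one of the $l+1$ numbers $\la_i$ equals $1$. Omitting it divides $\M(\hat G_m)$ by $2$ and the polynomial $R$ by $t$. This gives (2), with $T$ the companion matrix of the polynomial whose zeros are the other $\la_i$.

Next, take any $b_1,\dotsc,b_l\geq0$. The right hand side of \eqref{ebc} has no positive zero. So it can be written as $\prod_i(t+\ka_i^2)$, where each $\ka_i$ is zero or has positive real part. Equivalently, $\ka_i=(1-\la_i)/(1+\la_i)$ with $\la_i\in\DD\cup\{1\}$. Lemma \ref{tda} with $\rho=1$ gives
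\[
P_{\hat D}=Y\Big(Y^l+2\sum_{j=1}^lb_jY^{j-1}X^{l-j+1}\Big)=Y\prod_{i=1}^l(Y+\ka_i^2X).
\]
Since $\prod_{z^m=-1}Y=4$, Theorem \ref{tca}, Lemma \ref{tbc} and \eqref{ecf} yield
\begin{equation}
\M(D_m)=\prod_{i=1}^l(1+\ka_i)^m(1+\la_i^m)=\prod_{i=1}^l\big[(1+\ka_i)^m+(1-\ka_i)^m\big].
\label{eda}
\end{equation}
If (2) holds, define the $b_j$ by \eqref{ebc}. They are non-negative, and \eqref{eda} gives (3). If (3) holds, we obtain (1) by adding to $D$ an isolated edge of weight $c'$ that avoids the vertical line through the $q_j$. The last assertion follows from Lemma \ref{tbb} and \eqref{eda}. \epf

\noindent{\it Remark $3$.} For the unweighted strip $D(1,0)$ we have $R(t)=t^2+2$. Its spectrum is a non-real pair, and
\[
\M(D_m)=|(1+\ka)^m+(1-\ka)^m|^2,\qquad \ka^2=i\sqrt2.
\]
The first values are $4$, $12$, $76$. More generally, weights are unnecessary whenever $R$ has rational coefficients, if we do not prescribe $c$. Indeed, for each $j<l$ multiply the weights of all edges at $p_j$ by a common denominator of the $b_i$, and then replace each edge of weight $k$ by $k$ parallel edges.

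\section{The possible spectra}

From now on, $\Lambda$ denotes a finite multiset of non-zero elements of $\DD\cup\{1\}$ that is closed under conjugation. Let $R_\Lambda$ be the polynomial \eqref{ebb} formed from its elements.

\begin{theo}
\label{tea}
{\rm(a)} Every $\Lambda$ is the spectrum of a cylinder graph. The least possible width is $|\Lambda|+N$, where $N\geq0$ is the least integer for which $(1+t)^NR_\Lambda(t)$ has non-negative coefficients.

{\rm(b)} Let $l\geq1$. A non-zero $\la\in\DD$ belongs to the spectrum of some cylinder graph of width at most $l$ if and only if
\begin{equation}
2\,|\!\operatorname{Im}\la|\leq(1-|\la|^2)\cot\frac{\pi}{2l}.
\label{eea}
\end{equation}
\end{theo}

\begin{proof}
(a) An eigenvalue $0$ contributes the factor $1+t$ to \eqref{ebb}. By Theorem \ref{tba}, we only need to show that $N$ exists. For $\la\in\DD$ we have $\operatorname{Re}\ka>0$. So $R_\Lambda$ is a power of $t$ times a monic real polynomial that is positive on $[0,\infty)$. By P\'olya's theorem \cite{Po}, the product of such a polynomial with $(1+t)^N$ has positive coefficients for all large $N$.

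(b) Put $\tau=-\ka^2$ and $\theta=|\arg\tau|\in(0,\pi]$. Since
\[
\ka=\frac{1-|\la|^2-2i\operatorname{Im}\la}{|1+\la|^2},
\]
condition \eqref{eea} is equivalent to $\theta\geq\pi/l$. By Theorem \ref{tba} and \eqref{ebc}, $\la$ occurs if and only if $\tau$ is a zero of a monic polynomial of degree $l$ with non-negative coefficients.

If $\theta<\pi/l$, then $\tau,\dotsc,\tau^l$ lie strictly on one side of the real axis, so no such polynomial exists. If $\theta\geq\pi/l$, then $1,\tau,\dotsc,\tau^l$ lie in no open half-plane bounded by a line through $0$. Some non-trivial non-negative combination of them therefore vanishes. Multiplying the corresponding polynomial by a suitable monomial makes it monic of degree $l$.
\end{proof}

\noindent{\it Remark $4$.} The region \eqref{eea} is a lens with corners at $\pm1$. It is a segment for $l=1$, and it exhausts $\DD$ as $l\to\infty$. The role of the extra zero eigenvalues in part (a) is like their role in the theorem of Boyle and Handelman \cite{BH} on the non-zero spectra of non-negative matrices.

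\section{Closed graphs}

By Lemma \ref{tbc}, twice any sequence in Theorem \ref{tba} is the sequence of perfect matching counts of the covers of a closed graph of width at most $l+1$. Together with Theorem \ref{tea}(a), this shows that \emph{up to a constant factor, the sequences $\M(G_m)$ of closed graphs having a perfect matching are exactly the sequences $c^m\prod_{\la\in\Lambda}(1+\la^m)$, with $c>0$ and $\Lambda$ arbitrary}. We now ask when the factor can be taken to be $1$. Write $\Lambda^m$ for the multiset of $m$th powers of the elements of $\Lambda$.

\begin{theo}
\label{tfa}
Let $\Lambda$ be non-empty, and let $r$ be the largest modulus of its elements.

{\rm(a)} If $r=1$, then $\Lambda$ is the spectrum of a closed graph, and the least possible width is the one in Theorem $\ref{tea}${\rm(a)}.

{\rm(b)} If $\Lambda$ is the spectrum of a closed graph, then $r\in\Lambda$.

{\rm(c)} Some $\Lambda^m$ with $m\geq1$ is the spectrum of a closed graph if and only if every element of $\Lambda$ of modulus $r$ is $r$ times a root of unity.
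\end{theo}

\begin{proof}
(a) Here $1\in\Lambda$. Let $l$ be the width given by Theorem \ref{tea}(a). Removing one copy of $1$ divides $R_\Lambda$ by $t$, so the remaining multiset is the spectrum of a braced strip $D$ of width at most $l-1$. Then $\hat D$ has spectrum $\Lambda$ and width at most $l$.

\smallskip
Parts (b) and (c) are now clear for $r=1$, so assume $r<1$. We first prove (b) and the necessity in (c). Let $G$ be closed with spectrum $\Lambda$. Replacing edges by paths of odd length, we may assume that each edge crosses the cut $\gamma$ at most once.

Let $\mathcal T$ be the usual transfer matrix. It is indexed by the sets of edges crossing $\gamma$. Its $(J,J')$-entry is $\wt(J)$ times the total weight of the ways to match the remaining vertices of one sheet of the cover, when $J$ and $J'$ are used on its two sides. A sheet has an even number of vertices. So $\mathcal T=\mathcal T_0\oplus\mathcal T_1$, according to the parity of $|J|$, and
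\[
\M(G_m)=\tr\mathcal T_0^m+\tr\mathcal T_1^m,\qquad \Sg(G_m)=\tr\mathcal T_0^m-\tr\mathcal T_1^m.
\]
By \eqref{ecd},
\[
4\tr(\mathcal T_0\otimes\mathcal T_1)^m=c^{2m}\Big[\prod_{\la\in\Lambda}(1+\la^m)^2-\prod_{\la\in\Lambda}(1-\la^m)^2\Big].
\]
The bracket is $4\sum_{\la\in\Lambda}\la^m$ plus a sum of $m$th powers of numbers of modulus at most $r^3$. Hence the eigenvalues of largest modulus of $\mathcal T_0\otimes\mathcal T_1$ are the $c^2\la$ with $|\la|=r$.

This matrix is non-negative. By the Perron--Frobenius theorem, its spectral radius is an eigenvalue, and every eigenvalue of that modulus is the spectral radius times a root of unity. This proves (b). Applied to $\Lambda^m$, it proves the necessity in (c).

\smallskip
For the sufficiency, replace $\Lambda$ by a power so that all its elements of modulus $r$ equal $r$. An essential $2$-cycle with weights $1$ and $r^m$ has spectrum $\{r^m\}$, and placing one graph around another unites their spectra. So we may assume that $\la_1=r$ and that $|\la_i|<r$ for all other elements of $\Lambda$. We show that $\Lambda^m$ is then the spectrum of a graph $\Gamma''$ for all large $m$.

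Fix $n\geq\max(|\Lambda|,2)$, and put
\[
\beta_i=\frac{\la_i^m}{(1+\la_i^m)^2},\qquad Q(X)=\prod_i(1-\beta_iX).
\]
Then $Q$ is a positive multiple of $\prod_i(1-\la_i^mz)(1-\la_i^mz^{-1})$. By Theorem \ref{tca}, it suffices to make $P_{\Gamma''}$ a positive multiple of $Q$.

As $m\to\infty$ we have $\beta_1\to0$, and $\beta_i/\beta_1\to0$ for $i>1$. So $Q(4)=1-4\beta_1+o(\beta_1)$. For large $m$, define $\beta\in(0,\frac14)$ by $(1-4\beta)^n=Q(4)$; then $\beta_1/\beta\to n$. Choose $\rho\in(0,1)$ with $\beta=\rho/(1+\rho)^2$, so that $\eta=(1+\rho)^2(1-\beta X)$.

The polynomial $Q-(1-\beta X)^n$ vanishes at $X=0$ and at $X=4$. It therefore equals $XYV$, where $V$ is a polynomial in $X$ of degree at most $n-2$. Put $u=\beta X$. By Lemma \ref{tda}, it remains to check that $V$ has non-negative coordinates in the basis $u^{n-j}(1-u)^{j-1}$, $1\leq j\leq n$, of the polynomials of degree less than $n$.

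As polynomials in $u$, we have $Q\to1-nu$, and so
\[
\frac{V}{\beta^2}=\frac{(1-u)^n-Q}{u(u-4\beta)}\ \longrightarrow\ \frac{(1-u)^n-1+nu}{u^2}=\sum_{i=0}^{n-2}(n-1-i)(1-u)^i.
\]
Multiply the $i$th summand by $(u+(1-u))^{n-1-i}=1$. This shows that each summand has non-negative coordinates, and that the one with $i=0$ has strictly positive coordinates. Hence $V$ has positive coordinates for all large $m$.
\end{proof}

\noindent{\it Remark $5$.} By part (b), the factor $2$ cannot be dropped in general. For example, let $G$ have two vertices joined by an essential $2$-cycle, with an essential loop at each. Then $G_m$ is the $m$th antiprism, and \eqref{eca} reads $P_G=Y+XY$. Hence
\[
\M(G_m)=2\big(\phi^m+(-\phi)^{-m}\big),
\]
where $\phi$ is the golden ratio. Half of this sequence has spectrum $\{-\phi^{-2}\}$, and comes from no closed graph.

\section{Fabric graphs with arbitrary layers}

We now give the form of \eqref{eaa} for layers that need not be bipartite or periodic. This is an instance of the known contraction calculus for matchgates (see \cite{Br}). We include it to show how the counts in Theorem \ref{tba}, for closed graphs, are computed layer by layer.

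A \emph{patch} is a weighted graph $H$ drawn in a rectangle, with some vertices, its \emph{terminals}, on the bottom and top sides. We require that the graph $H^\circ$ obtained by deleting the terminals satisfy $\nu:=\M(H^\circ)>0$. For a set $U$ of terminals, let $H[U]$ be obtained by deleting the terminals not in $U$, and put $s(u,v)=\M(H[\{u,v\}])/\nu$.

List the terminals on each side from left to right. Let $A$ be the matrix of the $s(u,v)$ with $u$ on the bottom and $v$ on top. Let $B$ and $C$ be the skew-symmetric matrices indexed by the bottom and the top terminals, respectively, with entries $s(u,v)$ above the diagonal. The \emph{data} of $H$ are $(\nu,A,B,C)$. For a strand they are $(1,A,0,0)$, where $A$ is the bi-adjacency matrix.

\begin{prop}
\label{tga}
{\rm(a)} Join the top terminals of a patch $H_1$, in order, to the bottom terminals of a patch $H_2$ by edges of weight $x>0$. Then $\Delta=x^2I-C_1B_2$ is invertible, and the resulting patch has data
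\begin{align*}
\nu&=\nu_1\nu_2\sqrt{\det\Delta}, & A&=xA_1(\Delta^{T})^{-1}A_2,\\
B&=B_1+A_1B_2\Delta^{-1}A_1^T, & C&=C_2+A_2^T\Delta^{-1}C_1A_2.
\end{align*}

{\rm(b)} Join the top terminals of a patch to its own bottom terminals, around the cylinder, by edges of weight $x\geq0$. The resulting graph $G$ satisfies
\[
\M(G)^2=\nu^2\det\begin{bmatrix}B&A+xI\\-A^T-xI&-C\end{bmatrix}.
\]
\end{prop}

\begin{proof}
We use the boundary monomer identity (\cite{GJL}, \cite[Theorem 4.1]{ALW}). If vertices $v_1,\dotsc,v_{2k}$ occur in this order on the outer face of a plane graph $E$ with $\M(E)>0$, then
\[
\frac{\M(E\setminus\{v_1,\dotsc,v_{2k}\})}{\M(E)}=\Pf\left(\frac{\M(E\setminus\{v_i,v_j\})}{\M(E)}\right)_{i<j}.
\]
Apply this to $H$ with a pendant vertex attached to each terminal. We get $\M(H[U])=\nu\Pf(s(u,v))_{u,v\in U}$, provided we list the bottom terminals from left to right and then the top ones from right to left.

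List the terminals in this way, in case (a) first those of $H_1$ and then those of $H_2$. Let $\mathcal K$ be the skew-symmetric matrix whose entry above the diagonal is $s(u,v)$ for two terminals of one patch and $0$ otherwise, with $x$ added for the ends of each joining edge.

The sign of a pairing in a Pfaffian is the parity of its number of crossings. In our list the joining edges do not cross each other, and each spans an even number of terminals. So in any pairing each of them is crossed an even number of times. Expanding $\Pf\mathcal K$ according to the joining edges used, we thus obtain the total weight of perfect matchings, divided by $\nu$ in case (b) and by $\nu_1\nu_2$ in case (a). Listing the top terminals from left to right instead does not change the determinant, and (b) follows.

In case (a), the same expansion applies after deleting any of the outer terminals, that is, the bottom ones of $H_1$ and the top ones of $H_2$. In left-to-right order, the block of $\mathcal K$ on the inner terminals is
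\[
L=\begin{bmatrix}-C_1&xI\\-xI&B_2\end{bmatrix}.
\]
Deleting all outer terminals gives $\nu=\nu_1\nu_2|\Pf L|$. This is positive, since all joining edges can be used at once. We have $\det L=\det\Delta$ and
\[
L^{-1}=\begin{bmatrix}B_2\Delta^{-1}&-x(\Delta^T)^{-1}\\ x\Delta^{-1}&-\Delta^{-1}C_1\end{bmatrix}.
\]
Keeping two outer terminals shows that the new numbers $s(u,v)$ are the entries of the Schur complement of $L$ in $\mathcal K$. That is,
\[
\begin{bmatrix}B&A\\-A^T&-C\end{bmatrix}
=\begin{bmatrix}B_1&0\\0&-C_2\end{bmatrix}
-\begin{bmatrix}A_1&0\\0&-A_2^T\end{bmatrix}L^{-1}\begin{bmatrix}-A_1^T&0\\0&A_2\end{bmatrix},
\]
which is the claim.
\end{proof}

For $k$ strands, repeated use of part (a) gives
\[
\nu=x_1^{l_1}\cdots x_{k-1}^{l_{k-1}},\qquad A=\frac{A_1\cdots A_k}{x_1\cdots x_{k-1}},\qquad B=C=0.
\]
Part (b) then becomes the square of \eqref{eaa}. The case $x=0$ gives the square of the rectangular formula \cite[Theorem 2.1(a)]{C}.

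\section{Concluding remarks}

We have extended the product formula \eqref{eab} from fabric graphs to all graphs on a cylinder with monomers allowed on one rim, and determined exactly which such formulas occur at each width. The braced strips provide a normal form, with one non-negative parameter for each unit of width.

One case is left open, namely the exact description of the spectra of closed graphs when all $|\la_i|<1$. Theorem \ref{tfa}(c) settles it only after raising the spectrum to a power. Further necessary conditions can be read off from \eqref{eca}. For example, all its terms are non-negative on the unit circle, and the term with $F=\emptyset$ equals $P_G(1)$. So a closed graph must satisfy $P_G(z)\geq P_G(1)$ whenever $|z|=1$. We do not know a complete list of such conditions.

\end{document}
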